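\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Uniqueness and bubbling for Liouville systems]{A short proof of uniqueness and of the bubbling profile for Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lin and Zhang proved that a radial entire solution of a Liouville system is determined by its masses up to scaling, and deduced a uniform estimate for bubbling solutions near an isolated blowup point. We give short proofs of both theorems. Uniqueness follows by dilating one solution until its mass functions touch those of the other. This needs no linearized system, no continuation argument, and neither symmetry nor invertibility of the coefficient matrix. The uniform estimate then follows from a symmetrized Pohozaev identity and an elementary inequality for the logarithmic kernel.
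\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Liouville system
\begin{equation}\label{sys}
\Delta u_i+\sum_{j=1}^na_{ij}h_je^{u_j}=0,\qquad i\in I=\{1,\dots,n\},
\end{equation}
in a planar domain. The $h_j$ are positive functions, and the constant matrix $A=(a_{ij})$ is
\begin{equation}\label{matrix}
\mbox{non-negative, irreducible, symmetric and invertible.}
\end{equation}
Here non-negative means $a_{ij}\ge0$, and irreducible means that for each $\emptyset\ne J\subsetneq I$ there are $i\in J$ and $j\notin J$ with $a_{ij}>0$. Such systems occur in models of chemotaxis and of charged particle beams; see \cite{CK,CSW}. Their blowup limits solve
\begin{equation}\label{entire}
\Delta u_i+\sum_{j}a_{ij}e^{u_j}=0\ \mbox{ in }\mathbb R^2,\qquad
\sigma_i:=\frac1{2\pi}\int_{\mathbb R^2}e^{u_i}<\infty,\qquad i\in I.
\end{equation}
We call $\sigma=(\sigma_1,\dots,\sigma_n)$ the masses of $u$. Extending work of Chanillo and Kiessling \cite{CK}, Chipot, Shafrir and Wolansky \cite{CSW} proved the following.

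\medskip
\noindent{\bf Theorem A.} \emph{If $A$ satisfies (\ref{matrix}), the components of any solution of (\ref{entire}) are radially symmetric about one common point.}
\medskip

They also determined which masses occur. These lie on the quadric $\Lambda(\sigma)=0$, where
$$\Lambda(s)=4\sum_is_i-\sum_{i,j}a_{ij}s_is_j .$$
Lin and Zhang \cite[Theorem 1.1]{LZ} completed the classification by proving the next theorem under the assumption (\ref{matrix}).

\begin{thm}\label{unique}
Let $A$ be non-negative and irreducible. If $u$ and $v$ are radial solutions of (\ref{entire}) with the same masses, then for some $\delta>0$
$$v_i(y)=u_i(\delta y)+2\log\delta,\qquad i\in I.$$
\end{thm}

Their second theorem describes bubbling solutions in the unit disk $B_1$. Let $u^k\in C^2(B_1)\cap C(\overline B_1)$ solve (\ref{sys}) with coefficients $h_i^k\in C^1$, and assume that for all $i$ and $k$
\begin{gather}
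c_1^{-1}\le h_i^k\le c_1,\qquad |\nabla h_i^k|\le c_1,\qquad \int_{B_1}h_i^ke^{u_i^k}\le c_2,\label{coef}\\
|u_i^k(x)-u_i^k(x')|\le c_0\quad\mbox{for }x,x'\in\partial B_1.\label{osc}
\end{gather}
Assume also that $0$ is the only blowup point:
\begin{equation}\label{only}
\begin{gathered}
u_1^k(x_k)=\max_{i\in I}\max_{\overline B_1}u_i^k\to\infty,\\
\sup_{i,k}\,\sup_{B_1\setminus B_r}u_i^k<\infty\quad\mbox{for every } r\in(0,1).
\end{gathered}
\end{equation}
(The corresponding display in \cite{LZ} mentions compact subsets of $B_1\setminus\{0\}$, but the bound is used there up to $\partial B_1$, in the proof of Lemma 4.2. We state it as it is used.) In particular $x_k\to0$. Finally, with $\epsilon_k=e^{-u_1^k(x_k)/2}$, assume that no component is lost after scaling:
\begin{equation}\label{full}
u_i^k(x_k+\epsilon_ky)-u_1^k(x_k)\to v_i(y)\ \mbox{ in }C^2_{loc}(\mathbb R^2),\qquad h_i^k(x_k)\to h_i(0).
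\end{equation}
Put $\sigma_i=\frac1{2\pi}\int_{\mathbb R^2}h_i(0)e^{v_i}$, which is finite by Fatou's lemma.

\begin{thm}[{\cite[Theorem 1.2]{LZ}}]\label{profile}
Assume (\ref{matrix}) and (\ref{coef})--(\ref{full}). For all large $k$ the following statements hold.
\begin{enumerate}
\item The problem
$$\Delta V_i^k+\sum_ja_{ij}h_j^k(0)e^{V_j^k}=0\ \mbox{ in }\mathbb R^2,\qquad \int_{\mathbb R^2}e^{V_i^k}<\infty,\qquad i\in I,$$
has exactly one radial solution with $V_1^k(0)=u_1^k(x_k)$ and
$$\int_{\mathbb R^2}h_j^k(0)e^{V_j^k}=\int_{B_1}h_j^ke^{u_j^k},\qquad j=1,\dots,n-1.$$
This solution satisfies
\begin{equation}\label{uniform}
|u_i^k(x)-V_i^k(x-x_k)|\le C(A,c_0,c_1,\sigma),\qquad x\in B_1,\ i\in I.
\end{equation}
\item For some $\delta=\delta(A,\sigma)>0$,
$$\sum_{i,j}a_{ij}\int_{B_1}h_i^ke^{u_i^k}\int_{B_1}h_j^ke^{u_j^k}=8\pi\sum_i\int_{B_1}h_i^ke^{u_i^k}+O(e^{-\delta u_1^k(x_k)}).$$
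\end{enumerate}
\end{thm}

For one equation, (\ref{uniform}) goes back to Li \cite{Li}; see also \cite{BCLT}. The remaining theorem of \cite{LZ}, on the location of the blowup point, will cost only a few more lines. Let $b_i^k$ be the mean of $u_i^k$ over $\partial B_1$, and let $\psi_i^k$ be the harmonic function in $B_1$ with boundary values $u_i^k-b_i^k$.

\begin{thm}[{\cite[Theorem 1.3]{LZ}}]\label{location}
In the setting of Theorem \ref{profile}, let $h_i$ and $\psi_i$ be the limits of $h_i^k$ and $\psi_i^k$ in $C^1$ near $0$. Then
$$\sum_i\sigma_i\Big(\frac{\nabla h_i(0)}{h_i(0)}+\nabla\psi_i(0)\Big)=0.$$
\end{thm}

These results underlie the degree theory of Liouville systems on surfaces \cite{LZdeg}. The proof of Theorem \ref{unique} in \cite{LZ} has four stages. The bounded radial solutions of the linearized system are classified. The map from initial values to masses is shown to be a local diffeomorphism. Properness and simple connectivity make it injective when all $a_{ii}>0$. A perturbation of $A$ then handles vanishing diagonal entries. The later proof for singular systems \cite{LZsing} follows the same plan. The recent papers \cite{AFHZ,CLZ} rely on these proofs, and we know of no other.

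We replace all four stages by a direct comparison of the two solutions. If every mass function of $u$ lies above that of $v$, then every $u_i-v_i$ is non-increasing in the radius, and this leaves no room for a point of contact unless $u=v$. The argument is an instance of the sliding method \cite{BN}. Mass functions are a familiar tool for radial Keller--Segel equations \cite{JL,Yao}, and so is the monotone map between two densities \cite{CC}. The closest precursor is \cite[Lemmas 2.2 and 3.1]{LZ}, where the sign of partial integrals is exploited for the linearized system.

For Theorem \ref{profile} we keep the outline of \cite{LZ}: Green's formula, comparison of masses on $\Lambda=0$, and approximation by an entire solution with almost the same masses. The steps become shorter for three reasons. First, the Pohozaev identity is written as a double integral, by the symmetrization used by Ohtsuka and Suzuki \cite{Oh,OS}. A single inequality then excludes loss of mass and gives the rate in part (2), with no gradient estimates on circles. Second, one bound for the logarithmic kernel replaces the Brezis--Merle lemma and the decomposition into regions. Third, $V^k$ is obtained from Theorem \ref{unique} and invariance of domain, so the existence theorem of \cite{CSW} is not needed. Apart from textbook facts, the only result we quote is Theorem A. As in \cite{LZ}, it serves to show that the limit in (\ref{full}) is radial.

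Sections two, three and four contain the proofs of Theorems \ref{unique}, \ref{profile} and \ref{location}, in this order. The two Pohozaev identities we need are derived in the appendix.

\section{Proof of Theorem \ref{unique}}

For a radial solution $u$ of (\ref{entire}) define the mass functions $M_i$ and the numbers $m_i$ by
$$M_i(r)=\int_0^re^{u_i(t)}\,t\,dt,\qquad m_i=\sum_ja_{ij}\sigma_j.$$
Each $M_i$ is an increasing bijection of $(0,\infty)$ onto $(0,\sigma_i)$, and one integration of the system gives
\begin{equation}\label{first}
ru_i'(r)=-\sum_ja_{ij}M_j(r).
\end{equation}
We first recall the standard behavior at infinity.

\begin{lem}\label{tail}
For each $i$, $m_i>2$ and $u_i(r)+m_i\log r$ has a finite limit $d_i$ as $r\to\infty$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{tail}:} By (\ref{first}),
\begin{equation}\label{mono}
(u_i+m_i\log r)'=\frac1r\sum_ja_{ij}\int_r^\infty e^{u_j(t)}\,t\,dt\ge0.
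\end{equation}
Hence $e^{u_i}\ge e^{u_i(1)}r^{-m_i}$ for $r\ge1$, and finiteness of $\sigma_i$ forces $m_i>2$. Since $ru_j'\to-m_j$, there is $\kappa>0$ with $e^{u_j}=O(r^{-2-\kappa})$ for all $j$. So the right side of (\ref{mono}) is $O(r^{-1-\kappa})$, which is integrable at infinity. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{unique}:} Let $M_i$ and $N_i$ be the mass functions of $u$ and $v$, and put $w_i=u_i-v_i$. The two solutions have the same $m_i$, so by Lemma \ref{tail} $w_i$ is continuous on $[0,\infty]$. They have the same $\sigma_i$, so we can define $\lambda_i(r)>0$ by
$$M_i\big(r\lambda_i(r)\big)=N_i(r),\qquad 0<r<\infty.$$
We have $M_i(r)\sim\frac12e^{u_i(0)}r^2$ as $r\to0$ and $\sigma_i-M_i(r)\sim\frac{e^{d_i}}{m_i-2}r^{2-m_i}$ as $r\to\infty$, and likewise for $N_i$. Therefore $\lambda_i$ extends to a positive continuous function on $[0,\infty]$, with
\begin{equation}\label{ends}
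\lambda_i(0)^2=e^{-w_i(0)},\qquad \lambda_i(\infty)^{m_i-2}=e^{w_i(\infty)}.
\end{equation}

Let $\delta=\lambda_p(r_0)$ be the maximum of $\lambda_i(r)$ over $i\in I$ and $r\in[0,\infty]$. Replacing $u$ by $u(\delta\,\cdot)+2\log\delta$ divides every $\lambda_i$ by $\delta$. So we may assume $\delta=1$, and we must show $u=v$. Now $M_j\ge N_j$ for all $j$, and (\ref{first}) gives
\begin{equation}\label{key}
rw_i'=-\sum_ja_{ij}(M_j-N_j)\le0,\qquad i\in I.
\end{equation}

At $r_0$ both $M_p-N_p$ and $w_p$ vanish. If $r_0$ is $0$ or $\infty$, this follows from the equality of the masses and (\ref{ends}). Otherwise $r_0$ is an interior zero of the non-negative function $M_p-N_p$, so the derivative $r(e^{u_p}-e^{v_p})$ vanishes there as well. By (\ref{key}), $w_p\ge0$ before $r_0$ and $w_p\le0$ after $r_0$. Thus $M_p-N_p$ attains its \emph{maximum} at $r_0$, and so $M_p\equiv N_p$.

The set $J=\{i:M_i\equiv N_i\}$ is therefore not empty. For $i\in J$ we have $w_i\equiv0$, so (\ref{key}) shows that $j\in J$ whenever $a_{ij}>0$. By irreducibility $J=I$, that is, $u=v$. $\Box$

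\begin{rem}
The same proof gives the uniqueness theorem of \cite{LZsing}, in which $e^{u_j}$ carries a weight $|x|^{\beta_j}$ with $\beta_j>-2$. One includes the weight in $M_j$, and replaces $2$ by $2+\beta_i$ in the dilation, in Lemma \ref{tail} and in (\ref{ends}).
\end{rem}

\section{Proof of Theorem \ref{profile}}

From now on $A$ satisfies (\ref{matrix}). The masses of a radial solution of (\ref{entire}) satisfy $\Lambda=0$ by (\ref{radpoh}), and the symmetry of $A$ gives
\begin{equation}\label{diff}
\Lambda(t)-\Lambda(s)=\sum_i\big((As)_i+(At)_i-4\big)(s_i-t_i),\qquad s,t\in\mathbb R^n.
\end{equation}

We normalize the scaling so that the limit does not involve the $h_i$. Set $\mu_k=\epsilon_k/\sqrt{h_1^k(0)}$ and $\Omega_k=\{y:x_k+\mu_ky\in B_1\}$. Omitting the index $k$ on the left, put
\begin{align*}
f_i(x)&=\tfrac1{2\pi}h_i^k(x)e^{u_i^k(x)}, & F_i&=\textstyle\sum_ja_{ij}f_j,\\
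g_i(y)&=\mu_k^2f_i(x_k+\mu_ky), & G_i&=\textstyle\sum_ja_{ij}g_j.
\end{align*}
These functions are extended by zero outside $B_1$ and $\Omega_k$ respectively. Write $\sigma_i^k=\int f_i=\int g_i$ and $m_i^k=(A\sigma^k)_i$. By (\ref{coef}), (\ref{only}) and (\ref{full}), $0\le g_i\le c_1^2$ and
\begin{equation}\label{limit}
2\pi g_i\to e^{U_i}\ \mbox{ locally uniformly},\qquad U_i(y)=v_i\Big(\frac y{\sqrt{h_1(0)}}\Big)+\log\frac{h_i(0)}{h_1(0)}.
\end{equation}
Here $U$ solves (\ref{entire}) with masses $\sigma$, and $U_1(0)=0=\max U_1$. By Theorem A, $U$ is radial about some point. That point is $0$, because $U_1$ is strictly decreasing in the radius by (\ref{first}). By Theorem \ref{unique}, $U$ depends only on $A$ and $\sigma$.

Using Lemma \ref{tail}, fix $\gamma\in(0,1)$ and $R>0$, depending only on $A$ and $\sigma$, such that
\begin{equation}\label{choice}
m_i=(A\sigma)_i>2+3\gamma,\qquad \frac1{2\pi}\sum_ja_{ij}\int_{|y|>R}e^{U_j}<\frac\gamma2,\qquad i\in I.
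\end{equation}
Below, $k$ is always large, and $C$ denotes constants depending only on $A,c_0,c_1,\sigma$. We begin with the entire solutions whose masses are close to $\sigma$.

\begin{lem}\label{family}
{\rm(a)} A radial solution $W$ of (\ref{entire}) is determined by $W_1(0)$ and its first $n-1$ masses.

{\rm(b)} Every point of some neighborhood of $(\sigma_1,\dots,\sigma_{n-1})$ equals $(\tau_1,\dots,\tau_{n-1})$, where $\tau$ is the mass vector of a radial solution $W$ of (\ref{entire}) with $W_1(0)=0$ and
\begin{equation}\label{West}
|W_i(y)+(A\tau)_i\log(1+|y|)|\le C,\qquad y\in\mathbb R^2,\ i\in I.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{family}:} (a) Let $s,t$ be the masses of two radial solutions. The left side of (\ref{diff}) is zero, and the coefficients on the right are positive by Lemma \ref{tail}. So if $s_i=t_i$ for $i<n$, then $s=t$, and Theorem \ref{unique} applies. The value $W_1(0)$ fixes the dilation.

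(b) For $\beta\in\mathbb R^{n-1}$ let $W^\beta$ solve the radial initial value problem with $W^\beta(0)=(0,\beta)$ and $(W^\beta)'(0)=0$. Its components are non-increasing, so it exists for all $r$. Both $W^\beta$ and its derivative depend continuously on $\beta$, locally uniformly in $r$, and $U=W^{\beta^0}$ for some $\beta^0$.

By (\ref{first}) and (\ref{choice}), $R\,(W_i^\beta)'(R)<-2-\gamma$ for $\beta=\beta^0$, and hence for all $\beta$ in a small ball $D$ about $\beta^0$. Since $r(W^\beta_i)'$ is non-increasing, $e^{W_i^\beta}\le C(1+r)^{-2-\gamma}$ for $\beta\in D$. Integrating (\ref{mono}) with this bound gives (\ref{West}). By dominated convergence the map $\beta\mapsto(\tau_1,\dots,\tau_{n-1})$ is continuous on $D$, and by (a) it is injective. A continuous injection of an open subset of $\mathbb R^{n-1}$ into $\mathbb R^{n-1}$ has open image, by invariance of domain. This proves (b). (For $n=1$ simply take $W=U$.) $\Box$

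\begin{lem}\label{conc}
For each $r\in(0,1)$, $f_i\to0$ uniformly on $B_1\setminus B_r$. Moreover, in $B_1$,
\begin{equation}\label{rep}
\log f_i(x)=-\int\log|x-z|\,F_i(z)\,dz+H_i(x)+\mbox{\rm const},
\end{equation}
where $H_i=\log h_i^k+\psi_i^k+\theta_i$, and $\theta_i$ is harmonic and tends to $0$ uniformly in $B_1$. In particular, $|H_i|\le C$ in $B_1$ and $|\nabla H_i|\le C$ in $B_{1/2}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{conc}:} In complex notation, Green's formula reads
\begin{equation}\label{green}
u_i^k(x)=b_i^k+\psi_i^k(x)+\int\log\frac{|1-x\bar z|}{|x-z|}\,F_i(z)\,dz,
\end{equation}
and $|\psi_i^k|\le c_0$ by (\ref{osc}). Take $x=x_k$. The kernel is non-negative, and it is at least $-\log(2R\mu_k)$ on $B(x_k,R\mu_k)$. The integral of $F_i$ over this ball exceeds $2+\gamma$ by (\ref{limit}) and (\ref{choice}). Since $u_i^k(x_k)\le-2\log\mu_k+C$, we get
$$b_i^k\le\gamma\log\mu_k+C\to-\infty.$$
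For $|x|\ge r$ the integral in (\ref{green}) is bounded uniformly in $k$, because $F_i$ is bounded in $L^1(B_1)$ and, by (\ref{only}), in $L^\infty(B_1\setminus B_{r/2})$. This proves the first assertion.

Formula (\ref{rep}) is (\ref{green}) with $\theta_i(x)=\int\log|1-x\bar z|\,F_i(z)\,dz$. For $r<\frac12$, the region $|z|<r$ contributes at most $2rm_i^k$ to $|\theta_i|$. The contribution of $|z|\ge r$ tends to $0$ uniformly in $x$, by the first assertion and $|x-z|\le|1-x\bar z|\le2$. As $r$ is arbitrary, $\theta_i\to0$ uniformly. The bounds on $H_i$ follow from (\ref{coef}) and the interior gradient estimate for harmonic functions. $\Box$

\begin{lem}\label{mass}
We have $\sigma^k\to\sigma$ and
\begin{equation}\label{defect}
|\Lambda(\sigma^k)|\le C\sum_i\int|x-x_k|\,f_i(x)\,dx.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{mass}:} Fix $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/4}$, and use $X(x)=\eta(x)(x-x_k)$ in the Pohozaev identity (\ref{sympoh}). It can be rewritten as
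\begin{align*}
\tfrac12\Lambda(\sigma^k)={}&\sum_i\int(2-\operatorname{div}X-X\cdot\nabla H_i)\,f_i\\
&+\frac12\sum_{i,j}a_{ij}\iint(K_X(x,z)-1)f_i(x)f_j(z)\,dx\,dz.
\end{align*}
The functions $\operatorname{div}X$ and $K_X$ are bounded, and they equal $2$ and $1$ respectively when $x,z\in B_{1/4}$. Since $|x_k|<\frac18$, it follows that
$$|2-\operatorname{div}X-X\cdot\nabla H_i|\le C|x-x_k|,\qquad |K_X-1|\le C(|x-x_k|+|z-x_k|).$$
This gives (\ref{defect}) with $C(1+|\sigma^k|)$ in place of $C$. As $\sigma^k$ is bounded, Lemma \ref{conc} implies $\Lambda(\sigma^k)\to0$.

Let $\bar\sigma$ be a limit point of $\sigma^k$. Then $\Lambda(\bar\sigma)=0=\Lambda(\sigma)$, and $\bar\sigma_i\ge\sigma_i$ by Fatou's lemma. Since $(A\bar\sigma)_i\ge(A\sigma)_i>2$, (\ref{diff}) forces $\bar\sigma=\sigma$. Thus $\sigma^k\to\sigma$, and (\ref{defect}) follows. $\Box$

\begin{prop}\label{point}
For $y\in\Omega_k$ and $i\in I$,
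$$|\log g_i(y)+m_i^k\log(1+|y|)|\le C.$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{point}:} Subtract (\ref{rep}) at $x_k$ from (\ref{rep}) at $x_k+\mu_ky$. Since $|\log g_i(0)|\le C$ by (\ref{limit}), the quantity $E_i(y)=\log g_i(y)+m_i^k\log(1+|y|)$ satisfies
$$\Big|E_i(y)-\int\log\frac{|z|(1+|y|)}{|y-z|}\,G_i(z)\,dz\Big|\le C.$$
Let $\rho=\min\{|y|,|z|\}$ and $\ell(z)=\log(1+1/|z|)$. The triangle inequality gives
$$|y-z|\le(1+|y|)(1+|z|)\le(1+\rho)^2(1+|y-z|),$$
and therefore
$$-\ell(z)\le\log\frac{|z|(1+|y|)}{|y-z|}\le2\log(1+\rho)+\ell(y-z).$$
The function $\ell$ is integrable on $B_1$ and bounded outside it, while $G_i$ is bounded by $C$ in both $L^\infty$ and $L^1$. Hence $\ell*G_i\le C$ everywhere, and
\begin{equation}\label{two}
-C\le E_i(y)\le C+2\int\log\big(1+\min\{|y|,|z|\}\big)\,G_i(z)\,dz.
\end{equation}

We use (\ref{two}) twice. By Lemma \ref{mass}, (\ref{limit}) and (\ref{choice}), we have $m_i^k>2+3\gamma$ and $\int_{|z|>R}G_i<\gamma/2$. Splitting the integral at $|z|=R$ gives $E_i(y)\le C+\gamma\log(1+|y|)$, so
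\begin{equation}\label{decay}
g_i(y)\le C(1+|y|)^{-2-2\gamma},\qquad i\in I.
\end{equation}
Consequently $\int\log(1+|z|)\,G_i(z)\,dz\le C$, and (\ref{two}) now gives $|E_i|\le C$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{profile}:} In $B_1$ we have $|x-x_k|\le2|x-x_k|^\gamma$. So (\ref{defect}) and (\ref{decay}) give
\begin{equation}\label{rate}
|\Lambda(\sigma^k)|\le C\mu_k^\gamma\sum_i\int|y|^\gamma g_i(y)\,dy\le C\mu_k^\gamma.
\end{equation}
This is part (2), with $\delta=\gamma/2$.

Since $\sigma^k\to\sigma$, Lemma \ref{family}(b) provides a radial solution $W^k$ satisfying (\ref{West}), with $W_1^k(0)=0$ and masses $\tau^k$ such that $\tau_i^k=\sigma_i^k$ for $i<n$. The functions
$$V_i^k(x)=W_i^k(x/\mu_k)-2\log\mu_k-\log h_i^k(0)$$
solve the problem in part (1). Uniqueness follows from Lemma \ref{family}(a), applied to $V_i^k+\log h_i^k(0)$.

It remains to prove (\ref{uniform}). We have $\Lambda(\tau^k)=0$, $(A\tau^k)_n>2$ and $m_n^k>2+3\gamma$. Hence (\ref{diff}) and (\ref{rate}) give $|\tau_n^k-\sigma_n^k|\le C\mu_k^\gamma$, and so $|(A\tau^k)_i-m_i^k|\le C\mu_k^\gamma$ for all $i$. For $x=x_k+\mu_ky\in B_1$ we have $|y|\le2/\mu_k$. Proposition \ref{point} and (\ref{West}) now yield
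\begin{align*}
|u_i^k(x)-V_i^k(x-x_k)|&\le|\log g_i(y)-W_i^k(y)|+C\\
&\le C+C\mu_k^\gamma\log(1+2/\mu_k)\le C.\qquad\Box
\end{align*}

\section{Proof of Theorem \ref{location}}

Let $\xi\in\mathbb R^2$ and take $X=\eta\,\xi$ in (\ref{sympoh}), with $\eta$ as in the proof of Lemma \ref{mass}. The functions $\operatorname{div}X$ and $K_X$ are bounded and vanish when $x,z\in B_{1/4}$. By Lemma \ref{conc}, therefore,
$$\sum_i\int\eta\,(\xi\cdot\nabla H_i)\,f_i\to0.$$
By Lemmas \ref{conc} and \ref{mass}, $f_i$ converges to the point mass $\sigma_i$ at the origin. Also $\nabla H_i$ is bounded in $B_{1/2}$ and converges to $\nabla\log h_i+\nabla\psi_i$ uniformly near $0$. Passing to the limit for every $\xi$ proves the theorem. $\Box$

\section{Appendix: Two Pohozaev identities}

Both identities are known in various forms; see \cite{CSW,LZsing} for the first and \cite{Oh,OS} for the method behind the second. They use the symmetry of $A$.

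Let $u$ be a radial solution of (\ref{entire}) and $M=(M_1,\dots,M_n)$. By (\ref{first}),
$$\Big(r^2\sum_ie^{u_i}\Big)'=\sum_i\Big(2-\sum_ja_{ij}M_j\Big)M_i'=\frac12\big(\Lambda(M)\big)'.$$
The function $r^2\sum_ie^{u_i}$ vanishes at $0$ and, by Lemma \ref{tail}, at infinity. Hence
\begin{equation}\label{radpoh}
\Lambda(\sigma)=0.
\end{equation}

Next let $f_i$ satisfy (\ref{rep}). For a vector field $X\in C_c^\infty(B_1;\mathbb R^2)$ put
$$K_X(x,z)=\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2},$$
which is bounded by the Lipschitz constant of $X$. Then
\begin{equation}\label{sympoh}
\sum_i\int(\operatorname{div}X+X\cdot\nabla H_i)\,f_i=\frac12\sum_{i,j}a_{ij}\iint K_X(x,z)f_i(x)f_j(z)\,dx\,dz.
\end{equation}
Indeed, differentiating (\ref{rep}) gives
$$\nabla f_i(x)=f_i(x)\Big(\nabla H_i(x)-\sum_ja_{ij}\int\frac{x-z}{|x-z|^2}\,f_j(z)\,dz\Big).$$
Insert this into $\sum_i\int\operatorname{div}(f_iX)=0$. The resulting double integrals converge absolutely, since the $f_i$ are bounded for each fixed $k$. Averaging their sum with the one obtained by exchanging $(i,x)$ and $(j,z)$ gives (\ref{sympoh}).

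\begin{thebibliography}{99}

\bibitem{AFHZ} M. Ahmedou, J. Fey, Z. Hu, L. Zhang, Liouville systems I: Blow-up analysis and orthogonal decomposition, arXiv:2611.07857.

\bibitem{BCLT} D. Bartolucci, C. C. Chen, C. S. Lin, G. Tarantello, Profile of blow-up solutions to mean field equations with singular data, Comm. Partial Differential Equations 29 (2004), 1241--1265.

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CC} V. Calvez, J. A. Carrillo, Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities, arXiv:1007.2837.

\bibitem{CK} S. Chanillo, M. K.-H. Kiessling, Conformally invariant systems of nonlinear PDE of Liouville type, Geom. Funct. Anal. 5 (1995), 924--947.

\bibitem{CLZ} Z. Cheng, H. Li, L. Zhang, Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents, arXiv:2611.03456.

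\bibitem{CSW} M. Chipot, I. Shafrir, G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997), 59--105; erratum, ibid. 178 (2002), no. 2.

\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992), 819--824.

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LZ} C. S. Lin, L. Zhang, Profile of bubbling solutions to a Liouville system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 117--143. Numbering as in arXiv:0903.0381.

\bibitem{LZdeg} C. S. Lin, L. Zhang, A topological degree counting for some Liouville systems of mean field equations, arXiv:1009.0259.

\bibitem{LZsing} C. S. Lin, L. Zhang, Classification of radial solutions to Liouville systems with singularities, Discrete Contin. Dyn. Syst. 34 (2014), 2617--2637; arXiv:1302.3866.

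\bibitem{Oh} H. Ohtsuka, Exponential nonlinearity and the method of symmetrization (joint work with T. Suzuki), RIMS K\^oky\^uroku 1307.

\bibitem{OS} H. Ohtsuka, T. Suzuki, Blowup analysis for $SU(3)$ Toda system, RIMS K\^oky\^uroku 1405 (2004).

\bibitem{Yao} Y. Yao, Asymptotic behavior for critical Patlak--Keller--Segel model and a repulsive--attractive aggregation equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 81--101.

\end{thebibliography}
\end{document}
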